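\documentclass{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pow}{\mathcal P}
\newcommand{\Nm}{\mathcal N}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dn}{^{\downarrow}}

\title{The universe of New Foundations can carry\\ a well-founded extensional relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that Quine's set theory NF is consistent with the existence of a well-founded extensional relation on the universe. The relation can have rank less than $\omega+\omega$, and this bound cannot be lowered to $\omega+k$ for any numeral $k$. The proof adapts the tangling of power sets by which Holmes and Wilshaw \cite{hw} proved NF consistent, with Cohen generic sets in place of atoms.

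We also show that the jumps in size which tangling introduces occur in every model of NF. It follows that NF refutes choice for well-orderable families and the partition principle. It follows too that the category of NF sets does not have all coequalizers, which answers a question of Forster, Lewicki and Vidrine.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introductory note}

Quine's New Foundations \cite{nf} has a universal set $V$, so it contradicts the axiom of foundation. One can still ask for foundation up to isomorphism. A relation $R$ on a set $X$ is \emph{extensional} if distinct points of $X$ have distinct sets of $R$-predecessors. It is \emph{well-founded} if every nonempty subset of $X$ has an $R$-minimal member. In ZF such relations are exactly the copies of membership on transitive sets.

Can there be such a relation on $V$? The question belongs to the problems on well-founded relations raised by Forster; see the open problems in \cite{forster}, and \cite[\S1.1]{scrapbook}. We know of no earlier answer.

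The consistency proof of Holmes and Wilshaw \cite{hw} does not supply one. Their structures are permutation models over ZFC, in which well-founded relations are really well-founded. A permutation preserving a well-founded extensional relation fixes every point of its field, so in those models the field can be well-ordered. By Specker's theorem \cite{specker53}, $V$ cannot.

\begin{theorem}\label{thm:main}
If ZFC is consistent, then so is NF together with the statement that $V$ carries a well-founded extensional relation of rank less than $\omega+\omega$.
\end{theorem}

The idea we take from \cite{hw} is that one set can be made to serve as the power set of several very different sets. Objects belonging to each of these sets are labelled with codes for the objects of all the others, in a way that adds no subsets further down. There are enough labels because each subset is determined by a support and one of a small number of coding functions.

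We arrange that one of the several sets is always transitive. Its power set is then transitive too. This requires building the atoms from pure sets, which creates a difficulty: pure sets of low rank are visible from every type, and they could reveal the labelling. We therefore put each family of labelled objects on top of its own tower of generic sets. The towers are tall enough that a type sees only the unlabelled bottom parts of the towers that do not belong to it.

Our second result concerns choice. Forster, Lewicki and Vidrine \cite[\S3.1.2]{flv} show that the category of NF sets has all coequalizers if and only if every family of pairwise disjoint sets is the size of a set of singletons. They leave open whether NF proves this. In fact NF refutes it.

\begin{theorem}\label{thm:choice}
NF proves that some well-orderable family of pairwise disjoint nonempty sets is not the size of any set of singletons.
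\end{theorem}

So NF refutes choice for well-orderable families, and it refutes the partition principle. This strengthens Specker's refutation of the full axiom of choice. Over ZF the two principles together are strictly weaker than that axiom, according to the recent preprint \cite{pp}.

\subsection{Attributions}

The use of Ramsey's theorem in section \ref{ss:webs} is due to Jensen \cite{jensen} and Holmes \cite{tangled}. The notion of a tangled web is Holmes's. Our labels, Lemma \ref{lem:foa} and Theorem \ref{thm:coding} are counterparts of the $f$ maps, the Freedom of Action theorem and the coding functions of \cite{hw}, although we use no result of that paper.

Replacing atoms by generic sets of high rank goes back to Jech and Sochor (see \cite[Chapter 6]{jech}), and towers of generic sets to Monro \cite{monro}. The first step in the proof of Theorem \ref{thm:coding} is the familiar restriction argument for Cohen's model, as in \cite{hl}. The parity argument in Theorem \ref{thm:jump} is modelled on Specker's \cite{specker53}. Lemma \ref{lem:separate} is elementary and may be folklore.

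\section{Development of the relevant theories}

\subsection{Type theory, ambiguity and NF}

The theory TST has a sort, called a type, for each natural number. Equality relates objects of the same type, and membership relates type $i$ to type $i+1$. The axioms are extensionality and comprehension. For a sentence $\phi$, let $\phi^+$ be the result of raising every type by one. The scheme Amb consists of all sentences $\phi\leftrightarrow\phi^+$.

NF is the one-sorted theory obtained by erasing the types from the axioms of TST. Erasing the types from a theorem of TST${}+{}$Amb gives a theorem of NF. We need the converse.

\begin{theorem}[Specker \cite{specker62}]\label{thm:specker}
Let $\phi$ be a sentence of TST. If TST${}+{}$Amb${}+\phi$ is consistent, then NF is consistent with the sentence obtained by erasing the types from $\phi$.
\end{theorem}

Let $\Nm$ be a transitive model of ZF and let $X\in\Nm$. The \emph{natural model over $X$} is the model of TST whose type $i$ is $\Pow^i(X)$, computed in $\Nm$. If it satisfies $\phi$, we say that $\phi$ holds \emph{over $X$}. Sets that are equinumerous in $\Nm$ have isomorphic natural models. The sentence $\phi^+$ holds over $X$ if and only if $\phi$ holds over $\Pow(X)$.

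\subsection{Some mathematics in type theory}\label{ss:math}

Write $V_i$ for the set of all objects of type $i$, so that $V_{i+1}=\Pow(V_i)$. We write $X\le Y$ when $X$ injects into $Y$. To compare sets of different types, we first raise them to a common type by repeated use of $X\mapsto\iota``X=\{\{x\}:x\in X\}$.

This operation maps the natural numbers of one type isomorphically to those of the next. It maps the ordinals of one type onto an initial segment of those of the next. We identify numbers and ordinals accordingly, and let an ordinal stand for any set well-ordered in that order type.

The Hartogs number $\aleph(X)$ is the least ordinal that does not inject into $X$. The Lindenbaum number $\aleph^*(X)$ is the least ordinal that is not the image of a subset of $X$. We use Sierpi\'nski's bound \cite{sierpinski}:
\begin{equation}\label{eq:sierpinski}
\aleph(X)\text{ injects into }\Pow^3(X).
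\end{equation}
To see this, code a well-ordering by the set of its initial segments, and an ordinal by the set of codes of that order type.

NF proves Infinity \cite{specker53}, and so has Quine's type-level ordered pair \cite{pair}. Thus TST${}+{}$Amb proves $V_0\times V_0\le V_0$.

The \emph{rank} of a well-founded relation $R$ is the least ordinal $\alpha$ for which there is a map $\rho$ into $\alpha$ with $\rho(x)<\rho(y)$ whenever $xRy$. Let WE be the sentence of TST saying that $V_0$ carries a well-founded extensional relation of rank less than $\omega+\omega$.

\subsection{Transitive webs}\label{ss:webs}

\begin{definition}[nodes]
Fix a positive integer $N$. A \emph{node} is a strictly decreasing finite sequence of natural numbers with first term $N$. The \emph{height} $h(t)$ of a node $t$ is its last term. The \emph{children} of $t$ are the nodes $t^\frown j$ for $j<h(t)$, and $t$ is their \emph{parent}. Nodes of height $0$ are \emph{leaves}, and the other nodes are \emph{inner}. Every node counts as extending itself.
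\end{definition}

\begin{definition}[transitive web]
A \emph{transitive web of height $N$} in a transitive model $\Nm$ of ZF assigns a set $X_t\in\Nm$ to each inner node $t$, so that the following hold in $\Nm$.
\begin{description}
\item[(W1)] If $u$ is an inner child of $t$, then $\Pow(X_u)$ is equinumerous with $X_t$.
\item[(W2)] Each $X_t$ is equinumerous with a transitive set of rank less than $\omega+\omega$.
\item[(W3)] Suppose that $\phi$ mentions only types $\le n$, and that $s,s'$ are inner nodes with at least $n+1$ terms whose last $n+1$ terms agree. Then $\phi$ holds over $X_s$ if and only if it holds over $X_{s'}$.
\end{description}
\end{definition}

\begin{proposition}\label{prop:webs}
If for every $N$ some model has a transitive web of height $N$, then NF${}+{}$WE is consistent.
\end{proposition}

\begin{proof}
Let $\Phi$ be a finite set of sentences mentioning only types $\le n$. By the finite Ramsey theorem, choose $N$ so that every colouring of the $(n+1)$-element subsets of $\{1,\dots,N-1\}$ with $2^{|\Phi|}$ colours has a homogeneous set of size $n+2$.

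Take a transitive web of height $N$. Colour $\{a_0<\dots<a_n\}$ by the set of members of $\Phi$ that hold over $X_{(N,a_n,\dots,a_0)}$. Let $b_0<\dots<b_{n+1}$ be homogeneous. Put $s=(N,b_{n+1},\dots,b_0)$, and let $t$ be its parent.

By (W3), the members of $\Phi$ that hold over $X_s$ form the colour of $\{b_0,\dots,b_n\}$. Those that hold over $X_t$ form the colour of $\{b_1,\dots,b_{n+1}\}$. These colours are equal. By (W1), $\phi$ holds over $X_t$ exactly when $\phi^+$ holds over $X_s$.

So the natural model over $X_s$ satisfies $\phi\leftrightarrow\phi^+$ for all $\phi\in\Phi$. It satisfies WE by (W2). Now apply compactness and Theorem \ref{thm:specker}.
\end{proof}

\section{Description of the model}\label{s:model}

Fix $N$. Let $M$ be a countable transitive model of ZFC together with the axiom of constructibility. As usual, this is a manner of speaking: each application needs only finitely many axioms, and the outcome is a consistency proof relative to ZFC.

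Everything before the choice of a generic filter takes place in $M$. Put $\theta_0=\aleph_0$, $\theta_{j+1}=2^{\theta_j}$ and $\mu=\theta_N$.

\subsection{Sorts}

\begin{definition}[sorts and bases]
A \emph{sort} is either a node, or a pair $(\ell,k)$ with $\ell$ a leaf and $0\le k\le N$. The pairs $(\ell,k)$ form the \emph{tower} of $\ell$. Each sort $\sigma$ has a \emph{base} $\sigma\dn$, which is either a sort or the extra symbol $*$:
\[
(\ell,0)\dn=*,\qquad(\ell,k+1)\dn=(\ell,k),\qquad\ell\dn=(\ell,N),\qquad t\dn=t^\frown0\ \ (t\text{ inner}).
\]
\end{definition}

The symbol $*$ stands for the natural numbers. The objects of each sort will be generic sets of objects of its base. Starting from any sort and taking bases, we reach $*$ in at most $N+3$ steps.

\begin{definition}[the sorts visible from a node]
For a node $t$, the set $\Sigma_t$ consists of
\begin{enumerate}
\item the nodes extending $t$;
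\item the towers of the leaves extending $t$;
\item the pairs $(\ell,k)$ with $k\le h(t)$, for all leaves $\ell$.
\end{enumerate}
For inner $t$, define $\Sigma_t^-$ in the same way, but with ``properly extending'' in clause 1 and with $k<h(t)$ in clause 3.
\end{definition}

\begin{lemma}\label{lem:sorts}
Let $t$ be an inner node.
\begin{enumerate}
\item[(a)] Both $\Sigma_t\cup\{*\}$ and $\Sigma_t^-\cup\{*\}$ contain the bases of their sorts.
\item[(b)] If $\sigma\dn\in\Sigma_t^-\cup\{*\}$, then $\sigma\in\Sigma_t$.
\item[(c)] If $u$ is a child of $t$, then $\Sigma_u\subseteq\Sigma_t^-\subseteq\Sigma_t$.
\item[(d)] If $v$ is an inner node extending $t$, then $\Sigma_v^-\subseteq\Sigma_t^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (b) is not immediate from the definitions. If $\sigma\dn=*$, then $\sigma=(\ell,0)$ for some $\ell$. If $\sigma\dn$ is in the tower of a leaf $\ell$ extending $t$, then $\sigma$ is in that tower or is $\ell$. If $\sigma\dn=(\ell,k)$ with $k<h(t)$, then $k<N$, so $\sigma=(\ell,k+1)$ with $k+1\le h(t)$. Finally, if $\sigma\dn$ is a node properly extending $t$, then it is a leaf and $\sigma$ is its parent, which extends $t$. In each case $\sigma\in\Sigma_t$.
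\end{proof}

\subsection{Indices and labels}

\begin{definition}[indices]
For a set $\Sigma$ of sorts, write $I(\Sigma)=\bigcup_{\sigma\in\Sigma}I_\sigma$. The sets $I_\sigma$, and the sets $E_t$ for inner $t$, are the least solution of the equations
\begin{align*}
E_t&=\theta_{h(t)}\times I(\Sigma_t^-)^{<\omega},\\
I_u&=\{\langle u,e,\nu\rangle:e\in E_t,\ \nu<\mu\}&&\text{if $u$ is a child of $t$},\\
I_\sigma&=\{\langle\sigma,\emptyset,\nu\rangle:\nu<\mu\}&&\text{for every other sort $\sigma$}.
\end{align*}
The members of $I=\bigcup_\sigma I_\sigma$ are called \emph{indices}. The index $\langle\sigma,e,\nu\rangle$ has sort $\sigma$ and \emph{label} $e$. If $e=(\xi,\bar a)$, the entries of $\bar a$ are the \emph{arguments} of $e$ and of the index. The label $\emptyset$ has no arguments. We also put $I_*=\omega$.
\end{definition}

The solution is reached in $\omega$ stages, and each $I_\sigma$ has size $\mu$. Every index is a finite term. Its \emph{depth} is $0$ if it has no arguments, and otherwise is one more than the greatest depth of an argument.

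A set of indices is \emph{closed} if it contains the arguments of its members. The closure of a finite set is finite. For $e\in E_t$, let $\cl(e)$ be the closure of the set of arguments of $e$. By Lemma \ref{lem:sorts}(d),
\begin{equation}\label{eq:closure}
\cl(e)\subseteq I(\Sigma_t^-)\qquad\text{for }e\in E_t.
\end{equation}

\subsection{Allowable permutations and the symmetric extension}

A map $f$ on indices acts on labels by $f(\xi,\bar a)=(\xi,f\bar a)$ and $f\emptyset=\emptyset$.

\begin{definition}[allowable maps]
An injection $f$ from a closed set of indices into $I$ is \emph{allowable} if, whenever $a$ in its domain has sort $\sigma$ and label $e$, the index $f(a)$ has sort $\sigma$ and label $fe$. Let $\Gamma$ be the group of allowable permutations of $I$. Allowable maps are taken to fix all natural numbers.
\end{definition}

\begin{definition}[the forcing]
A \emph{site} is a pair $(a,b)$ with $b\in I_\sigma$ and $a\in I_{\sigma\dn}$ for some sort $\sigma$. For $Z\subseteq I$, let $S[Z]$ be the set of sites with both coordinates in $Z\cup\omega$. Let $\mathbb P$ be the set of finite partial functions from sites to $\{0,1\}$, ordered by reverse inclusion.
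\end{definition}

The group $\Gamma$ acts on sites, on $\mathbb P$ and on names. Let $G$ be $\mathbb P$-generic over $M$. We write $G(a,b)$ for the value of $\bigcup G$ at a site.

Let $\Nm\subseteq M[G]$ be the symmetric extension determined by $\Gamma$ and the pointwise stabilizers of finite sets of indices. We use the following standard facts \cite[Chapter 5]{jech}.
\begin{itemize}
\item $\Nm$ is a transitive model of ZF containing $M$.
\item Each member of $\Nm$ has a name with a finite \emph{support} $F\subseteq I$. This means that the name is fixed by every $g\in\Gamma$ which fixes $F$ pointwise. We may take $F$ to be closed.
\item If $g\in\Gamma$ and $p\Vdash\psi(\dot x_1,\dots,\dot x_m)$, then $gp\Vdash\psi(g\dot x_1,\dots,g\dot x_m)$.
\end{itemize}

\subsection{The sets of the web}

Put $\hat n=n$ for $n\in\omega$. For $b\in I_\sigma$ put
\[
\hat b=\{\hat a:a\in I_{\sigma\dn}\text{ and }G(a,b)=1\}.
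\]
This is a recursion on the number of steps from $\sigma$ to $*$.

By genericity, the sets $\{a:G(a,b)=1\}$ are infinite, and are distinct for distinct indices $b$. Induction on the number of steps therefore shows that $a\mapsto\hat a$ is injective on $I\cup\omega$. In particular, for every site $(a,b)$,
\begin{equation}\label{eq:member}
\hat a\in\hat b\iff G(a,b)=1.
\end{equation}

For a label $e=(\xi,\bar a)$, obtain $\hat e$ by replacing each argument $a$ with $\hat a$. Each $\hat b$ and $\hat e$ has a canonical name $\dot b$ or $\dot e$. Any $g\in\Gamma$ sends these to the canonical names for $gb$ and $ge$. Define
\[
A_\sigma=\{\hat b:b\in I_\sigma\},\qquad A(\Sigma)=\bigcup_{\sigma\in\Sigma}A_\sigma,\qquad \hat E_t=\theta_{h(t)}\times A(\Sigma_t^-)^{<\omega}.
\]
For a child $u$ of $t$, let $\lambda_u:A_u\to\hat E_t$ send $\hat b$ to $\hat e$, where $e$ is the label of $b$. This map is onto. All the sets $A_\sigma$, $\hat E_t$ and $\lambda_u$ have $\Gamma$-invariant names and belong to $\Nm$.

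\begin{definition}[the web]
For an inner node $t$, let $X_t$ be the power set of $\hat E_t$ in $\Nm$.
\end{definition}

\begin{definition}[local models]
For an inner node $t$, let $\mathfrak A_t$ be the structure consisting of the sets $A_\sigma$ for $\sigma\in\Sigma_t$ and the maps $\lambda_u$ for $u$ properly extending $t$. Let $\Nm_t=L(\mathfrak A_t)$ be the least transitive model of ZF which contains $\mathfrak A_t$ and the ordinals of $M$.
\end{definition}

We have $M\subseteq\Nm_t\subseteq\Nm$, and $\Nm_v\subseteq\Nm_t$ when $v$ extends $t$. It is essential that $\mathfrak A_t$ includes the set $A_t$ but omits the map $\lambda_t$. That map is what ties $t$ to its position in the tree.

\section{Verification that the structure is a transitive web}\label{s:verification}

\subsection{Freedom of action}

\begin{lemma}[freedom of action]\label{lem:foa}
\leavevmode
\begin{enumerate}
\item[(a)] Every allowable map with finite closed domain extends to a member of $\Gamma$.
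\item[(b)] Let $Z,P,Q\subseteq I$ be finite, with $Z$ closed. Some $g\in\Gamma$ fixes $Z$ pointwise and maps $P\setminus Z$ into $I\setminus Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f$ be the map. For each sort $\sigma$ and label $e$, consider the pairs $(\nu,\nu')$ such that $f\langle\sigma,e,\nu\rangle=\langle\sigma,fe,\nu'\rangle$. They form a finite partial injection of $\mu$. Extend it to a permutation $\rho_{\sigma,e}$ of $\mu$. By recursion on depth, define
\[
g\langle\sigma,e,\nu\rangle=\langle\sigma,ge,\rho_{\sigma,e}(\nu)\rangle.
\]
By induction on $d$, the map $g$ permutes the indices of each sort that have depth $d$, and it agrees with $f$ on those in the domain of $f$. So $g\in\Gamma$ and $g$ extends $f$.

(b) Define $f$ on the closure of $Z\cup P$. Let it be the identity on $Z$. Take the remaining indices in order of depth and put $f\langle\sigma,e,\nu\rangle=\langle\sigma,fe,\nu'\rangle$. Here the ordinals $\nu'$ are chosen distinct from one another and from the last coordinates of all members of $Z\cup Q$. Then $f$ is allowable, and (a) applies.
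\end{proof}

\subsection{Coding subsets}

The next theorem does two jobs. It bounds the size of $X_t$, and it shows that nothing outside $\mathfrak A_t$ contributes a member of $X_t$.

\begin{theorem}[coding]\label{thm:coding}
For each inner node $t$, the model $\Nm_t$ contains a surjection
\[
\theta_{h(t)+1}\times A(\Sigma_t)^{<\omega}\longrightarrow X_t.
\]
In particular $X_t\in\Nm_t$.
\end{theorem}

\begin{proof}
We first define the map. A \emph{configuration} is a triple $(\bar a,e,q)$ such that $\bar a\in I(\Sigma_t)^{<\omega}$, $e\in E_t$, and $q$ is a condition with domain contained in $S[\mathrm{ran}(\bar a)\cup\cl(e)]$.

To obtain a \emph{description} of a configuration, assign distinct markers from a fixed countable supply to the members of $\mathrm{ran}(\bar a)\cup\cl(e)$. Then record the following, with each of these indices replaced by its marker:
\begin{itemize}
\item the sort of each index;
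\item the sequence $\bar a$, the label $e$ and the condition $q$;
\item the set $\cl(e)$ and the label of each of its members.
\end{itemize}
The labels of indices outside $\cl(e)$ are not recorded. By \eqref{eq:closure}, a description is a finite object built from sorts, markers and ordinals below $\theta_{h(t)}$. So the set $\Delta$ of descriptions has size at most $\theta_{h(t)}$ in $M$.

For $C\subseteq\Delta$ in $M$ and $\bar a\in I(\Sigma_t)^{<\omega}$, put
\[
Y(C,\bar a)=\{\hat e:\text{some configuration $(\bar a,e,q)$ with $q\in G$ has a description in $C$}\}.
\]
This definition can be read entirely inside $\mathfrak A_t$. Replace each index $b$ by $\hat b$. Sorts are then given by the sets $A_\sigma$. The closure of $e$ and the recorded labels are given by the maps $\lambda_u$ with $u$ properly extending $t$. By \eqref{eq:member}, a condition in $G$ becomes a finite list of true statements of the forms $x\in y$ and $x\notin y$.

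Hence the map sending $C$ and $(\hat a_1,\dots,\hat a_m)$ to $Y(C,(a_1,\dots,a_m))$ belongs to $\Nm_t$. Its values lie in $X_t$. In $M$ there are at most $\theta_{h(t)+1}$ sets $C$. It remains to prove that the map is onto.

Let $Y\in X_t$, and let $\dot Y$ be a name for $Y$ with finite closed support $F$. Let $\bar a$ enumerate $F_0=F\cap I(\Sigma_t)$. Let $p_0\in G$ be the restriction of $\bigcup G$ to the finitely many sites with both coordinates in $F$.

\medskip\noindent\emph{Step 1. If $e\in E_t$ and $p\Vdash\dot e\in\dot Y$, then the restriction of $p$ to $S[F\cup\cl(e)]$ forces the same statement.}

Put $Z=F\cup\cl(e)$, a closed set, and let $p'$ be the restriction. Suppose that some $q\supseteq p'$ forces $\dot e\notin\dot Y$. By Lemma \ref{lem:foa}(b), choose $g\in\Gamma$ which fixes $Z$ pointwise and moves every other index occurring in $p$ to an index not occurring in $q$.

Any site in the domains of both $gp$ and $q$ then lies in $S[Z]$ and is fixed by $g$. Both conditions agree with $p'$ at such a site. So $gp$ and $q$ are compatible. But $g$ fixes $\dot e$ and $\dot Y$, so $gp\Vdash\dot e\in\dot Y$. This is a contradiction.

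\medskip\noindent\emph{Step 2. For $e\in E_t$ we have $S[F\cup\cl(e)]\subseteq\mathrm{dom}(p_0)\cup S[F_0\cup\cl(e)]$.}

Let $(a,b)\in S[F\cup\cl(e)]$ be outside $\mathrm{dom}(p_0)$. Then $a\in\omega$, or $a\in\cl(e)$, or $b\in\cl(e)$. In the first two cases, \eqref{eq:closure} and Lemma \ref{lem:sorts}(b) show that the sort of $b$ is in $\Sigma_t$. In the third case, \eqref{eq:closure} and Lemma \ref{lem:sorts}(a) show that $a\in I(\Sigma_t^-)\cup\omega$. In every case both coordinates lie in $I(\Sigma_t)\cup\omega$, and hence in $F_0\cup\cl(e)\cup\omega$.

\medskip\noindent\emph{Step 3. The set $Y$ has a code.}

Let $C$ be the set of all descriptions of configurations $(\bar a,e,q)$, with our fixed $\bar a$, such that $p_0\cup q$ is a condition forcing $\dot e\in\dot Y$. Then $C\in M$. We show that $Y=Y(C,\bar a)$.

Suppose that $\hat e\in Y$. Take $p\in G$ forcing $\dot e\in\dot Y$, and let $q$ be its restriction to $S[F_0\cup\cl(e)]$. By Steps 1 and 2, $p_0\cup q\Vdash\dot e\in\dot Y$. So $\hat e\in Y(C,\bar a)$.

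Conversely, suppose that $q\in G$ and that $(\bar a,e,q)$ has a description in $C$. It shares this description with a configuration $(\bar a,e',q')$ such that $p_0\cup q'\Vdash\dot e'\in\dot Y$. Matching the markers gives a bijection
\[
f:F_0\cup\cl(e')\longrightarrow F_0\cup\cl(e).
\]
It preserves sorts, fixes $F_0$ pointwise, is allowable on $\cl(e')$, and sends $e'$ to $e$ and $q'$ to $q$.

The domain and range of $f$ are subsets of $I(\Sigma_t)$, so each meets $F$ exactly in $F_0$. Therefore $f\cup\mathrm{id}_F$ is an injective function. It is allowable, since its domain is the union of the closed sets $F$ and $\cl(e')$ and it is allowable on each.

By Lemma \ref{lem:foa}(a), it extends to some $g\in\Gamma$. This $g$ fixes $p_0$ and $\dot Y$, so $p_0\cup q\Vdash\dot e\in\dot Y$. Since $p_0\cup q\in G$, we get $\hat e\in Y$.
\end{proof}

\subsection{Power sets and transitivity}

In the rest of this section, power sets are computed in $\Nm$ unless we say otherwise. A \emph{partial surjection} from $X$ to $Y$ is a surjection from a subset of $X$ onto $Y$.

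\begin{lemma}\label{lem:csb}
Let $t$ be an inner node and let $Z\in\Nm_t$. Suppose that $\Nm_t$ contains partial surjections from $Z$ to $\hat E_t$ and from $\hat E_t$ to $Z$. Then $\Pow(Z)\in\Nm_t$, and $\Nm_t$ contains a bijection between $\Pow(Z)$ and $X_t$.
\end{lemma}

\begin{proof}
Every subset of $Z$ in $\Nm$ is the image of its preimage in $\hat E_t$. That preimage is in $X_t$, and so in $\Nm_t$ by Theorem \ref{thm:coding}. Thus $\Nm_t$ computes $\Pow(Z)$ correctly.

Taking preimages gives injections in both directions between $\Pow(Z)$ and $X_t$. Apply the Cantor--Schr\"oder--Bernstein theorem in $\Nm_t$.
\end{proof}

\begin{proposition}[tangling]\label{prop:tangle}
If $u$ is an inner child of $t$, then $\Nm_t$ contains $\Pow(X_u)$ and a bijection between it and $X_t$. In particular (W1) holds.
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:csb} for $Z=X_u$.

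Since $h(u)+1\le h(t)$ and $\Sigma_u\subseteq\Sigma_t^-$, the set $\theta_{h(u)+1}\times A(\Sigma_u)^{<\omega}$ is a subset of $\hat E_t$. By Theorem \ref{thm:coding}, it maps onto $X_u$ in $\Nm_u\subseteq\Nm_t$.

In the other direction, each $y\in A_u$ is a subset of $A_{u^\frown0}$, and $u^\frown0\in\Sigma_u^-$. So
\[
y\longmapsto\{(0,\langle x\rangle):x\in y\}
\]
is an injection of $A_u$ into $X_u$. Its inverse, followed by $\lambda_u$, is a partial surjection from $X_u$ to $\hat E_t$. It belongs to $\Nm_t$, because $\lambda_u$ is part of $\mathfrak A_t$.
\end{proof}

\begin{proposition}[transitivity]\label{prop:transitive}
Condition (W2) holds.
\end{proposition}

\begin{proof}
Let $t$ be inner, let $\ell=t^\frown0$, and put
\[
W=\omega\cup A_{(\ell,0)}\cup\dots\cup A_{(\ell,N)}\cup A_\ell.
\]
Each member of one of the sets $A_\sigma$ listed here is a subset of the preceding term of the union. So $W$ is transitive and has rank at most $\omega+N+2$.

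The map $\lambda_\ell$ is a partial surjection from $W$ to $\hat E_t$. All the sorts listed are in $\Sigma_t^-$. So we obtain a partial surjection from $\hat E_t$ to $W$ by sending $(n,\langle\rangle)$ to $n$ for $n<\omega$, and $(0,\langle x\rangle)$ to $x$ for $x\in W\setminus\omega$.

Both maps are in $\Nm_t$. By Lemma \ref{lem:csb}, $X_t$ is equinumerous with $\Pow(W)$. This is a transitive set of rank at most $\omega+N+3$.
\end{proof}

\subsection{The theory depends only on the heights}

\begin{lemma}\label{lem:local}
Let $s_0,\dots,s_n$ be inner nodes, each $s_i$ being a child of $s_{i+1}$. For $i\le n$, the set $\Pow^i(X_{s_0})$ is the same whether computed in $\Nm$ or in $\Nm_{s_n}$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that $\Nm_{s_i}$ contains the set $\Pow^i(X_{s_0})$ of $\Nm$, together with a bijection from it to $X_{s_i}$. For $i=0$ this follows from Theorem \ref{thm:coding}.

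Suppose it holds for $i<n$. The bijection lies in $\Nm_{s_{i+1}}$, and so does $\Pow(X_{s_i})$, by Proposition \ref{prop:tangle}. Pulling back along the bijection shows that $\Nm_{s_{i+1}}$ contains $\Pow^{i+1}(X_{s_0})$ and a bijection from it to $\Pow(X_{s_i})$. Compose this with the bijection of Proposition \ref{prop:tangle}.

The lemma follows, since $\Nm_{s_i}\subseteq\Nm_{s_n}\subseteq\Nm$.
\end{proof}

\begin{proposition}\label{prop:heights}
Condition (W3) holds.
\end{proposition}

\begin{proof}
Write $s=t^\frown w$ and $s'=t'^\frown w$, where $w$ has length $n$ and $h(t)=h(t')$. By Theorem \ref{thm:coding} and Lemma \ref{lem:local}, the sentence $\phi$ holds over $X_s$ if and only if
\begin{equation}\label{eq:statement}
L(\mathfrak A_t)\models\text{``$\phi$ holds over the power set of $\hat E_{t^\frown w}$''}.
\end{equation}
The set $\hat E_{t^\frown w}$ is defined from $\mathfrak A_t$ and parameters in $M$. The same applies to $t'$.

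Let $\mathbb P_t$ consist of the conditions with domain contained in $S[I(\Sigma_t)]$. By Lemma \ref{lem:sorts}(a), $\mathfrak A_t$ depends only on $G\cap\mathbb P_t$, which is $\mathbb P_t$-generic. The group $\Gamma$ acts on $\mathbb P_t$ and fixes the canonical name of $\mathfrak A_t$.

By Lemma \ref{lem:foa}(b) with $Z=\emptyset$, any condition can be moved so that its domain is disjoint from that of any other given condition. Hence no two conditions of $\mathbb P_t$ force opposite answers to \eqref{eq:statement}. Its truth value is the same for all $\mathbb P_t$-generic filters. It now suffices to find an isomorphism $\mathbb P_t\to\mathbb P_{t'}$ in $M$ which matches the two statements.

Put $\pi(t^\frown v)=t'^\frown v$ for all nodes $t^\frown v$ extending $t$. The nodes $t$ and $t'$ are extended by equally many leaves. So we can extend the action of $\pi$ on those leaves to a permutation of the finite set of all leaves. Put $\pi(\ell,k)=(\pi\ell,k)$.

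This gives a bijection $\pi:\Sigma_t\to\Sigma_{t'}$ which commutes with taking bases. For each inner node $v$ extending $t$, it preserves the height of $v$ and maps $\Sigma_v^-$ onto $\Sigma_{\pi v}^-$.

Next we define $\pi$ on indices. On $I_t$, let it be any bijection onto $I_{t'}$; both sets have size $\mu$. For $\sigma\in\Sigma_t\setminus\{t\}$, define by recursion on depth
\[
\pi\langle\sigma,e,\nu\rangle=\langle\pi\sigma,\pi e,\nu\rangle.
\]
All arguments met in this recursion lie in $I(\Sigma_t^-)$, which is disjoint from $I_t$. We obtain a bijection $I(\Sigma_t)\to I(\Sigma_{t'})$ which respects sorts, and respects labels except on $I_t$.

With the natural numbers held fixed, $\pi$ induces an isomorphism $\mathbb P_t\to\mathbb P_{t'}$. Let $G'$ be the image of $G\cap\mathbb P_t$. By induction on the number of steps to $*$, the set assigned to $\pi b$ by $G'$ equals the set assigned to $b$ by $G$.

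Thus the structure $\mathfrak A_{t'}$ built from $G'$ is the structure $\mathfrak A_t$ built from $G$, with its sorts renamed by $\pi$. Here we use that these structures omit $\lambda_{t'}$ and $\lambda_t$. They generate the same model, and $\hat E_{s'}$ in the first is $\hat E_s$ in the second. So the two instances of \eqref{eq:statement} have the same truth value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:tangle}, \ref{prop:transitive} and \ref{prop:heights}, the sets $X_t$ form a transitive web of height $N$ in $\Nm$. Since $N$ was arbitrary, Proposition \ref{prop:webs} applies.
\end{proof}

\section{Conclusions, further results, and questions}

\subsection{Every model of NF has large jumps}

In our web, $X_u$ is coded using ordinals below $\theta_{h(u)+1}$. Yet the labels map it onto $\theta_{h(t)}$, where $t$ is the parent of $u$, and this ordinal may be far larger. The labels of \cite{hw} play a similar part. We now show that jumps of this kind cannot be avoided. The arguments of this subsection and the next do not depend on sections \ref{s:model} and \ref{s:verification}.

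We work in TST${}+{}$Amb, with the conventions of section \ref{ss:math}. Each argument uses a bounded number of types, and its conclusion becomes a theorem of NF when the types are erased.

\begin{theorem}\label{thm:jump}
For each numeral $r\ge1$, TST${}+{}$Amb proves
\[
\aleph(V_1)>\aleph\bigl(\Pow^r(\aleph(V_0))\bigr).
\]
\end{theorem}

\begin{proof}
Put $f(\alpha)=\aleph(\Pow^r(\alpha))$, $m_i=\aleph(V_i)$ and $c=r+6$. The function $f$ is weakly increasing, and $f(\alpha)>\alpha$. Suppose that the inequality fails. By Amb it fails at each type, so
\begin{equation}\label{eq:slow}
m_i\le m_{i+1}\le f(m_i)\qquad(i<c).
\end{equation}
By \eqref{eq:sierpinski}, $m_0$ injects into $V_3$. Hence $\Pow^r(m_0)$ injects into $V_{r+3}$. By \eqref{eq:sierpinski} again, $f(m_0)$ injects into $V_c$. Therefore
\begin{equation}\label{eq:fast}
m_c>f(m_0).
\end{equation}

For an ordinal $\alpha$, let $B(\alpha)$ be the least $\beta$ such that $f^k(\beta)\ge\alpha$ for some natural number $k\ge0$. Thus $B(\alpha)\le\alpha$. Let $H(\alpha)$ be the least such $k$ for $\beta=B(\alpha)$.

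The iteration can be stopped as soon as it reaches $\alpha$, so these definitions involve only ordinals $\le f(\alpha)$. They can therefore be made a bounded number of types above $\alpha$. Raising types commutes with $f$, so it does not affect the result.

Suppose that $\alpha\le\alpha'\le f(\alpha)$. If $f^k(\beta)\ge\alpha'$, then $f^k(\beta)\ge\alpha$. If $f^k(\beta)\ge\alpha$, then $f^{k+1}(\beta)\ge\alpha'$. Hence
\[
B(\alpha')=B(\alpha)\qquad\text{and}\qquad H(\alpha)\le H(\alpha')\le H(\alpha)+1.
\]
By \eqref{eq:slow}, the ordinals $B(m_0),\dots,B(m_c)$ have a common value $\beta$. Also $H(m_{i+1})-H(m_i)$ is $0$ or $1$ for each $i<c$.

Let $k=H(m_0)$. If $k=0$, then $f^k(\beta)=\beta\le m_0$. If $k>0$, then $f^{k-1}(\beta)<m_0$. In either case $f^k(\beta)\le f(m_0)$, so $H(m_c)>k$ by \eqref{eq:fast}.

Consequently $H(m_{i+1})=H(m_i)+1$ for some $i<c$. But Amb, applied to the sentence ``$H(\aleph(V_0))$ is even'' and its shifts, says that $H(m_0),\dots,H(m_c)$ all have the same parity. This is a contradiction.
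\end{proof}

\subsection{Well-ordered choice, partitions and coequalizers}

In a permutation model, one bounds a power set by counting orbits. The next lemma gives a bound of the same kind with no group present. Well-ordered partitions take the place of orbits.

\begin{lemma}\label{lem:separate}
For every set $X$,
\[
\aleph(\Pow(X))\le\aleph\bigl(\Pow^2(\aleph^*(X\times X))\bigr).
\]
\end{lemma}

\begin{proof}
Let $(Y_\xi)_{\xi<\gamma}$ be a sequence of distinct subsets of $X$. If some $Y_\xi$ contains exactly one of $x$ and $y$, let $d(x,y)$ be the least such $\xi$. The range $D$ of the partial function $d$ has order type less than $\aleph^*(X\times X)$.

Define $e(x)=\{\xi\in D:x\in Y_\xi\}$. If $e(x)=e(y)$, then $d(x,y)$ is undefined, so $x$ and $y$ belong to the same sets $Y_\xi$ for all $\xi<\gamma$. Each $Y_\xi$ is therefore the preimage under $e$ of its image $e``Y_\xi$.

It follows that $\xi\mapsto e``Y_\xi$ injects $\gamma$ into $\Pow^2(D)$, and so into $\Pow^2(\aleph^*(X\times X))$.
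\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:choice}]
Suppose that $\aleph^*(V_0)\le\aleph(V_0)$. Since $V_0\times V_0\le V_0$, Lemma \ref{lem:separate} gives $\aleph(V_1)\le\aleph(\Pow^2(\aleph(V_0)))$. This contradicts Theorem \ref{thm:jump}.

So some subset of $V_0$ maps onto $\aleph(V_0)$. The fibres of the map form a family $\Pi$ of pairwise disjoint nonempty sets, which can be well-ordered in type $\aleph(V_0)$. By the definition of the Hartogs number, $\Pi$ does not inject into $\iota``V_0$.
\end{proof}

\begin{corollary}\label{cor:refuted}
NF refutes each of the following.
\begin{enumerate}
\item The category of sets has all coequalizers.
\item Every well-orderable family of pairwise disjoint nonempty sets has a transversal.
\item (The partition principle.) If $X$ maps onto $Y$, then $Y$ injects into $X$.
\item (The dual Cantor--Schr\"oder--Bernstein theorem.) Sets which map onto each other are equinumerous.
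\item (A Kinna--Wagner principle, for any fixed numeral $k$.) The universe injects into $\Pow^k(W)$ for some well-orderable set $W\subseteq V$, types being adjusted as in section \ref{ss:math}.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Pi$ be as above, and put $X=\iota``V$. Statement 1 fails by Theorem \ref{thm:choice} and the equivalence from \cite{flv} stated in the introduction. A transversal for $\Pi$ would give an injection of $\Pi$ into $X$, so 2 fails.

Send $\{x\}$ to the member of $\Pi$ containing $x$, or to a fixed member if there is none. This definition is stratified and maps $X$ onto $\Pi$, so 3 fails.

Let $Y$ be a disjoint union of copies of $X$ and $\Pi$. Since $X$ contains two disjoint copies of itself, $X$ maps onto $Y$. Clearly $Y$ maps onto $X$. But $Y$ does not inject into $X$, so 4 fails.

Under 5, we have $V_0\le\Pow^k(\aleph(V_0))$, and hence $V_1\le\Pow^{k+1}(\aleph(V_0))$. This contradicts Theorem \ref{thm:jump} with $r=k+1$.
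\end{proof}

\subsection{The bound on the rank is sharp}

\begin{proposition}
For each numeral $k$, NF proves that no well-founded extensional relation on $V$ has rank $\le\omega+k$.
\end{proposition}

\begin{proof}
Let $R$ be a well-founded extensional relation on $V$. By induction on $n$, only finitely many points have rank less than $n$. The Ackermann coding $c(x)=\sum_{yRx}2^{c(y)}$ therefore injects the points of finite rank into $\omega$.

If the points of rank less than $\gamma$ inject into $Z$, then by extensionality the points of rank less than $\gamma+1$ inject into $\Pow(Z)$. So if $R$ had rank $\le\omega+k$, the universe would inject into $\Pow^k(\omega)$. This contradicts Corollary \ref{cor:refuted}(5).
\end{proof}

In a model of NF${}+{}$WE, the relation thus has rank $\omega+n$ for a nonstandard natural number $n$.

Two further properties of these models follow by induction along the relation. First, the relation has no nontrivial automorphism which is a set, so $V$ carries a rigid binary relation. Second, each object is determined by the isomorphism type of the part of the relation at or below it. After the usual adjustment of types, the whole universe therefore injects into the structure of well-founded extensional relation types with which Hinnion \cite{hinnion} interpreted Zermelo-style set theory in NF.

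\subsection{Questions}

Our webs are finite, and the passage to NF uses compactness. We do not know whether an $\omega$-model of NF can have a well-founded extensional relation on its universe. By the last proposition, its rank would have to be at least $\omega+\omega$. Webs with infinite towers seem the natural thing to try.

Corollary \ref{cor:refuted} shows that in every model of NF there is a least length of a well-ordered family with no transversal. The proof gives only the upper bound $\aleph(V)$ for this length. Can it be equal to $\aleph(V)$?

\begin{thebibliography}{99}

\bibitem{forster} T. Forster, \emph{Set Theory with a Universal Set}, second edition, Oxford University Press, 1995.

\bibitem{scrapbook} T. Forster, \emph{Scrapbook on Set Theory with a Universal Set}, online notes, December 2021.

\bibitem{flv} T. Forster, A. Lewicki and A. Vidrine, Category theory with stratified set theory, arXiv:1911.04704.

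\bibitem{hl} J. D. Halpern and A. L\'evy, The Boolean prime ideal theorem does not imply the axiom of choice, \emph{Proc. Sympos. Pure Math.} 13, Part I (1971), 83--134.

\bibitem{hinnion} R. Hinnion, \emph{Sur la th\'eorie des ensembles de Quine}, thesis, Universit\'e Libre de Bruxelles, 1975.

\bibitem{tangled} M. R. Holmes, The equivalence of NF-style set theories with ``tangled'' type theories; the construction of $\omega$-models of predicative NF (and more), \emph{J. Symbolic Logic} 60 (1995), 178--190.

\bibitem{hw} M. R. Holmes and S. Wilshaw, New Foundations is consistent, arXiv:1503.01406.

\bibitem{jech} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{jensen} R. B. Jensen, On the consistency of a slight (?) modification of Quine's New Foundations, \emph{Synthese} 19 (1969), 250--263.

\bibitem{monro} G. P. Monro, Models of ZF with the same sets of sets of ordinals, \emph{Fund. Math.} 80 (1973), 105--110.

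\bibitem{pp} OpenAI, The Partition Principle does not imply Choice, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{nf} W. V. Quine, New foundations for mathematical logic, \emph{Amer. Math. Monthly} 44 (1937), 70--80.

\bibitem{pair} W. V. Quine, On ordered pairs, \emph{J. Symbolic Logic} 10 (1945), 95--96.

\bibitem{sierpinski} W. Sierpi\'nski, L'hypoth\`ese g\'en\'eralis\'ee du continu et l'axiome du choix, \emph{Fund. Math.} 34 (1947), 1--5.

\bibitem{specker53} E. Specker, The axiom of choice in Quine's New Foundations for mathematical logic, \emph{Proc. Nat. Acad. Sci. USA} 39 (1953), 972--975.

\bibitem{specker62} E. Specker, Typical ambiguity, in \emph{Logic, Methodology and Philosophy of Science}, Stanford University Press, 1962, 116--124.

\end{thebibliography}

\end{document}
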